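\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Weighted Landauer principle for collision models with arbitrary memory kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reservoir with memory allows a single collision to violate Landauer principle. We show that every violation must be paid for by earlier dissipation, and that the payment expires at a rate fixed by the reservoir alone. For bosonic or fermionic ancillas with arbitrary linear intracollisions and memory kernel $G$, we prove that the Landauer inequality summed with positive nondecreasing weights $w_k$ holds for every system and every coupling if and only if the matrix $w_{\max(j,k)}G_{jk}$ is positive semidefinite. In the stationary case, the past can be discounted exponentially exactly when the spectral density is analytic and has no zero. For qubit ancillas with Heisenberg intracollisions of strength $\Omega$, the optimal temperature-independent discount is $\sin^2\Omega$, and the largest correlation-induced violation equals the entanglement-assisted capacity of the intracollision. The results extend to any number of reservoirs at different temperatures.
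\end{abstract}

\maketitle

\section{Introduction}

Control over small quantum systems has made it possible to ask what the laws of thermodynamics say about a single step of a process. Landauer principle states that the heat given to a reservoir, in units of its temperature, is at least the entropy removed from the system \cite{Landauer}. It is a theorem when the reservoir starts thermal and uncorrelated with the system \cite{Esposito,Reeb}. A reservoir with memory meets these conditions only at the initial time. The principle then still holds for the whole process, but it can fail over later intervals \cite{Pezzutto,Strasberg}.

Collision models are a convenient setting for this problem \cite{Review,Lorenzo}. The system meets one ancilla at a time, and intracollisions among the ancillas carry information from one step to the next. In such a model, Man, Xia and Lo Franco \cite{Man} showed that a collision violates the principle when the mutual information present before it exceeds the entropy production during it. They extended this condition to several reservoirs and illustrated it numerically for Heisenberg interactions. Further work has given corrections for general correlated states \cite{Bera,Mondal1}, compared the roles of correlations and information backflow \cite{Senyasa}, and derived exchange fluctuation theorems with memory \cite{Mondal2}. Markovian embeddings have recently been used to relate non-Markovian entropy production to that of an enlarged system \cite{Funo,Dechant}.

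The condition of Ref.~\cite{Man} and its generalizations involve the joint state of system and environment, so they can be evaluated only after the dynamics has been solved. Here we ask which inequalities between heat and system entropy alone survive, for all systems and couplings, in a given reservoir. For linear reservoirs with any memory kernel, we determine all such inequalities that weight the present at least as much as the past. To our knowledge, this characterization is new. We also obtain sharp bounds for the qubit reservoir of Ref.~\cite{Man}.

The proof combines two known ideas. One is the representation of memory by damped auxiliary modes \cite{Garraway,Campbell}. The other is the contraction of relative entropy under loss in the presence of a reference system \cite{Gao}. For bosons, this contraction follows from the conditional entropy power inequality \cite{DePalma1,DePalma2}, and for fermions it is closely related to the results of Ref.~\cite{Carlen}. We do not claim it as new, but we include a short derivation covering both statistics. Our criterion is a counterpart of exponential passivity in control theory \cite{Willems,Haddad}. The new point is that a test on the linear response of the reservoir controls heat and entropy for arbitrary quantum systems at any coupling strength.

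In Sec.~\ref{single}, we give the criterion for one reservoir and then treat the Heisenberg model. Sec.~\ref{multi} deals with several reservoirs, and Sec.~\ref{concl} contains our conclusions. The longer derivations are in the appendices.

\section{Weighted Landauer principle in a single non-Markovian reservoir}\label{single}

\subsection{Condition for the validity of the principle}

We consider a finite-dimensional system $S$ and a reservoir of identical ancillas of frequency $\omega$ ($\hbar=k_B=1$). Each ancilla starts in the Gibbs state $\tau$ at inverse temperature $0<\beta<\infty$, and all parts are initially uncorrelated. At step $n$, a unitary $\hat U_n$ acts on $S$ and an ancilla $R_n$. Energy-conserving intracollisions take place between the steps. A \emph{protocol} is any choice of $S$, of its initial state and of the unitaries $\hat U_n$. The collisions need not be weak or conserve energy. For bosonic ancillas we require only that the mean energy stays finite.

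Let $\Delta\widetilde Q_n$ be the energy gained by $R_n$ in collision $n$, and $\Delta\widetilde S_n$ the decrease of the von Neumann entropy of $S$. Landauer principle for this collision says that the balance
\begin{equation}
B_n=\beta\Delta\widetilde Q_n-\Delta\widetilde S_n
\end{equation}
is nonnegative. With $D$ the relative entropy and $I$ the mutual information, we define
\begin{align}
F(\rho_{SR})&=D(\rho_{SR}\|\rho_S\otimes\tau)=I(\rho_{SR})+D(\rho_R\|\tau)\nonumber\\
&=S(\rho_S)-S(\rho_{SR})-\Tr\rho_R\ln\tau. \label{F}
\end{align}
Let $\rho_{SR_n}$ and $\rho'_{SR_n}$ be the states just before and after collision $n$, and $F_n$, $F_n'$ the corresponding values of $F$. The collision preserves the joint entropy, so
\begin{equation}
B_n=F_n'-F_n. \label{balance}
\end{equation}
Ref.~\cite{Man} uses the instantaneous temperature of $R_n$ in place of the reservoir temperature, which gives the balance
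\begin{equation}
\widehat B_n=D(\rho'_{SR_n}\|\rho_S'\otimes\rho_{R_n})-I(\rho_{SR_n}). \label{Bhat}
\end{equation}
Both $-B_n$ and $-\widehat B_n$ are at most $F_n$. A bound on $F_n$ therefore limits the violation under either convention.

We first take the ancillas to be bosonic or fermionic modes. The intracollisions are beam splitters and phase shifts, arranged in any pattern and with any range. We call such a reservoir \emph{linear}. Its Gibbs state is invariant under the intracollisions. In their interaction picture, collision $k$ involves a mode $a_k=a(f_k)$, where $f_k$ is a unit vector in the one-particle space. The memory kernel is the Gram matrix
\begin{equation}
G_{jk}=\langle f_j,f_k\rangle .
\end{equation}
For fermions, $\hat U_k$ may be any unitary in the algebra generated by $a_k$ and the operators of $S$. This includes parity-preserving couplings to a fermionic system, after a Jordan--Wigner transformation with $S$ placed first.

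Our main result is the following. \emph{Let $0<w_1\le\dots\le w_n$. The weighted Landauer principle}
\begin{equation}
\sum_{k=1}^n w_k\big(\beta\Delta\widetilde Q_k-\Delta\widetilde S_k\big)\ge0 \label{main}
\end{equation}
\emph{holds for every protocol if and only if the $n\times n$ matrix}
\begin{equation}
W_{jk}=w_{\max(j,k)}\,G_{jk} \label{W}
\end{equation}
\emph{is positive semidefinite. In that case every protocol also satisfies}
\begin{equation}
I(\rho_{SR_n})\le F_n\le\sum_{k<n}\frac{w_k}{w_n}B_k . \label{corr}
\end{equation}
Equal weights give $W\propto G$ and recover the principle for the whole process. Equation~(\ref{corr}) bounds the correlations that enter the condition of Ref.~\cite{Man} by the past record of heat and system entropy.

Necessity follows from weak driving. For any complex numbers $\alpha_k$, Appendix~\ref{appC} gives a protocol with
\begin{equation}
B_k=c\beta\omega\epsilon^2\Big[|\alpha_k|^2+2\,\mathrm{Re}\sum_{j<k}\alpha_j^*G_{jk}\alpha_k\Big]+O(\epsilon^3), \label{weak}
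\end{equation}
where $c=1$ for bosons and $c=\tanh(\beta\omega/2)$ for fermions. The weighted sum is then $c\beta\omega\epsilon^2\,\alpha^\dagger W\alpha+O(\epsilon^3)$, which is negative for suitable $\alpha$ and small $\epsilon$ unless $W\ge0$.

Sufficiency rests on a contraction property. Suppose that a register of modes, in any joint state with $S$, is mixed mode by mode with fresh thermal modes on beam splitters of common transmissivity $t$. Then the quantity (\ref{F}), evaluated for the whole register, obeys
\begin{equation}
F_{\rm out}\le t\,F_{\rm in} \label{contr}
\end{equation}
(see Appendix~\ref{appA}). If $W\ge0$, the reservoir acts on every system exactly as such a register does, with transmissivity $w_k/w_{k+1}$ after step $k$. Appendix~\ref{appB} constructs this register and deduces Eqs.~(\ref{main}) and (\ref{corr}).

We now turn to a stationary reservoir, $G_{jk}=\gamma_{k-j}$. We call $r\in(0,1]$ a valid \emph{discount} if
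\begin{equation}
\Lambda_n\equiv\sum_{k=1}^n r^{\,n-k}B_k\ge0 \label{disc}
\end{equation}
for all $n$ and all protocols. After dividing $W_{jk}$ by $\sqrt{w_jw_k}$, the criterion says that $r^{-|l|/2}\gamma_l$ is a positive-definite sequence. By the Carath\'eodory--Toeplitz theorem \cite{Szego}, a sequence $c_l=c_{-l}^*$ with $c_0=1$ is positive definite if and only if $1+2\sum_{l\ge1}c_lz^l$ converges with nonnegative real part for $|z|<1$. Hence the optimal discount is
\begin{equation}
r_*=\varrho^{-2}, \label{rstar}
\end{equation}
where $\varrho\ge1$ is the radius of the largest open disc about the origin in which $C(z)=1+2\sum_{l\ge1}\gamma_lz^l$ converges and has nonnegative real part.

In particular, \emph{$r_*<1$ if and only if the spectral density $\sum_l\gamma_le^{il\theta}$ is real analytic and has no zero}. Indeed, this density equals $\mathrm{Re}\,C(e^{i\theta})$. If $\varrho>1$, it is analytic, and it is strictly positive by the minimum principle because $C(0)=1$. Conversely, analyticity makes $\gamma_l$ decay exponentially, and strict positivity on the unit circle extends to a slightly larger disc.

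Three examples show how Eq.~(\ref{rstar}) works.

(a) Nearest-neighbor beam splitters give $\gamma_l=\lambda^l$ for $l\ge0$, so $C=(1+\lambda z)/(1-\lambda z)$ and $r_*=|\lambda|^2$. For bosons, the inequalities (\ref{disc}) with $r=r_*$ are then the only constraints on the sequence $B_k$ (see Appendix~\ref{appC}).

(b) A multi-Lorentzian kernel $\gamma_l=\sum_ip_i\lambda_i^l$, with $p_i>0$ and distinct $\lambda_i$, has $r_*=\max_i|\lambda_i|^2$. Each term of $C$ has positive real part in the disc bounded by its pole.

(c) A delay loop of length $L$ \cite{Grimsmo} has $f_k=\sqrt p\,e_k+\sqrt{1-p}\,e_{k-L}$ with orthonormal $e_k$. Then $C=1+2\sqrt{p(1-p)}\,z^L$ and
\begin{equation}
r_*=[4p(1-p)]^{1/L}.
\end{equation}
At $p=1/2$ no discount below one is valid, although the kernel vanishes beyond $L$ steps. The thermodynamic memory of a reservoir can thus be infinite when its correlation time is finite.

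A valid discount $r<1$ also limits the accumulated violation. Equation~(\ref{corr}) gives $F_n\le r\Lambda_{n-1}$, with $\Lambda_0=0$, while $\sum_{n\le N}B_n=\Lambda_N+(1-r)\sum_{n<N}\Lambda_n$. Therefore
\begin{equation}
\sum_{n\le N}I(\rho_{SR_n})\le\sum_{n\le N}F_n\le\frac{r}{1-r}\sum_{n\le N}B_n. \label{total}
\end{equation}
Writing $B_n^\pm=\max(\pm B_n,0)$ and using $B_n^-\le F_n$, we obtain
\begin{equation}
\sum_{n\le N}B_n^-\le r\sum_{n\le N}B_n^+ . \label{ratio}
\end{equation}
All violations together recover at most a fraction $r$ of the excess dissipation of the other collisions.

\subsection{Application to the Heisenberg model}\label{heis}

The reservoir of Ref.~\cite{Man} is a chain of qubits. After collision $n$, the ancillas $R_n$ and $R_{n+1}$ undergo the partial swap
\begin{equation}
\hat V=\cos\Omega\,\hat{\mathbb I}+i\sin\Omega\,\hat{\mathcal S},
\end{equation}
where $\hat{\mathcal S}$ is the swap operator. This reservoir is not linear, so it needs a separate argument. The system and its collisions remain arbitrary.

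Since $R_{n+1}$ is fresh, $\rho_{SR_{n+1}}=(\mathrm{id}\otimes\Phi)(\rho'_{SR_n})$, with $\Phi(\rho)=\Tr_1[\hat V(\rho\otimes\tau)\hat V^\dagger]$. Let $\nu$ be the excited population of $\tau$, and put $\mu=1-2\nu=\tanh(\beta\omega/2)$ and $r=\sin^2\Omega$. Direct evaluation shows that $\Phi$ maps the excited population $p$ to $rp+(1-r)\nu$ and multiplies the coherence $\langle1|\rho|0\rangle$ by
\begin{equation}
\lambda=\sin\Omega\,(\sin\Omega+i\mu\cos\Omega).
\end{equation}
A fermionic beam splitter of transmissivity $r$ has the same effect on the population and multiplies the coherence by $\sqrt r$ (see Appendix~\ref{appA}). Because $|\lambda|\le\sqrt r$, the channel $\Phi$ is this beam splitter followed by a dephasing and a phase rotation. The last two preserve $\tau$ and cannot increase $F$. Equations~(\ref{contr}) and (\ref{balance}) then give $F_{n+1}\le r(F_n+B_n)$. Starting from $F_1=0$, we find that \emph{every protocol satisfies}
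\begin{equation}
I(\rho_{SR_n})\le F_n\le\sum_{k<n}(\sin^2\Omega)^{n-k}B_k . \label{qubit}
\end{equation}
Equations~(\ref{disc}), (\ref{total}) and (\ref{ratio}) follow with $r=\sin^2\Omega$.

In Ref.~\cite{Man}, the system is a resonant qubit with initial state $\rho_S$ and its collisions conserve energy. Then $B_n$ is the decrease of the relative entropy between the system state and $\tau$. Equation~(\ref{total}) yields
\begin{equation}
\sum_n\widehat B_n^-\le\sum_nI(\rho_{SR_n})\le\tan^2\Omega\;D(\rho_S\|\tau)
\end{equation}
for every system-ancilla coupling strength and any number of collisions.

To see that the discount is sharp, let $S$ consist of two qubits $S_0$ and $S_1$ in the state
\begin{equation}
\xi=\frac12\sum_{s=\pm1}|s\rangle\langle s|\otimes(\tau+s\epsilon\hat\sigma_x),
\end{equation}
and let each of the first two collisions swap $S_1$ with the ancilla. The first collision puts $S_0R_1$ in the state $\xi$ and leaves $S_1$ thermal and uncorrelated. The second leaves $R_2$ thermal and uncorrelated. Hence $B_1=F(\xi)$ and $B_2=-F[(\mathrm{id}\otimes\Phi)\xi]$, that is,
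\begin{equation}
B_1=\frac{\beta\omega}{\mu}\epsilon^2+O(\epsilon^4),\quad B_2=-|\lambda|^2B_1+O(\epsilon^4).
\end{equation}
The ancilla marginals equal $\tau$ throughout, so $\widehat B_n=B_n$ and the second collision lowers the system entropy with no heat at all. The optimal discount $\eta$ at a given temperature thus obeys
\begin{equation}
\sin^2\Omega\,(\sin^2\Omega+\mu^2\cos^2\Omega)\le\eta\le\sin^2\Omega . \label{eta}
\end{equation}
The two sides meet as $\beta\to\infty$. Therefore $\sin^2\Omega$ is the best temperature-independent constant in Eqs.~(\ref{disc}) and (\ref{ratio}). At any temperature, Eq.~(\ref{eta}) fixes the memory time $-1/\ln\eta$ to within a factor of two.

The largest violation in the sense of Ref.~\cite{Man} can be found exactly at every temperature. For each $n\ge2$,
\begin{equation}
\max_{\rm protocols}(-\widehat B_n)=C_E(\Phi)\equiv\max_\psi I[(\mathrm{id}\otimes\Phi)\psi], \label{CE}
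\end{equation}
where $\psi$ runs over pure two-qubit states and $C_E$ is the entanglement-assisted capacity \cite{Bennett}. Related links between channel information quantities and work appear in Refs.~\cite{Bylicka,Badhani}.

For the upper bound, note that $-\widehat B_n\le I(\rho_{SR_n})$ and that enlarging $S$ to purify $\rho'_{SR_{n-1}}$ cannot decrease this mutual information. To attain the bound, prepare $S_0S_1$ in an optimal $\psi$ and a third qubit $S_2$ in $\Phi(\psi_{S_1})$. After idle steps, swap $S_1$ with $R_{n-1}$ and then $S_2$ with $R_n$. The relative entropy in Eq.~(\ref{Bhat}) vanishes, and the mutual information equals $C_E$.

The mutual information of a channel is concave in the input marginal \cite{Adami}, and $\Phi$ is phase covariant. We may therefore take $\psi=\sqrt{1-p}\,|00\rangle+\sqrt p\,|11\rangle$. This reduces Eq.~(\ref{CE}) to a maximum over one number and keeps $\rho_{R_n}$ diagonal, as Ref.~\cite{Man} assumes.

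\section{Weighted Landauer principle in multiple non-Markovian reservoirs}\label{multi}

We now couple $S$ to $M$ reservoirs with inverse temperatures $\beta_m$ and Gibbs states $\tau_m$. Collision $n$ is any joint unitary on $S$ and one ancilla $R_n^{(m)}$ from each reservoir. This includes the sequential collisions of Ref.~\cite{Man}. The balance becomes
\begin{equation}
B_n=\sum_{m=1}^M\beta_m\Delta\widetilde Q_n^{(m)}-\Delta\widetilde S_n .
\end{equation}
We define $F_n$ with the reference state $\rho_S\otimes\tau_1\otimes\dots\otimes\tau_M$. Likewise, $\widehat B_n$ is defined with the product of the ancilla marginals and the multipartite mutual information
\begin{equation}
I_n=S(\rho_S)+\sum_mS(\rho_{R_n^{(m)}})-S(\rho_{SR_n^{(1)}\cdots R_n^{(M)}}).
\end{equation}
Equation~(\ref{balance}) and the bound $I_n\le F_n$ are unchanged.

For linear reservoirs with kernels $G^{(m)}$ and positive nondecreasing weights, \emph{the inequality $\sum_kw_kB_k\ge0$ holds for every protocol if and only if}
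\begin{equation}
\big(w_{\max(j,k)}G^{(m)}_{jk}\big)_{j,k}\ge0\quad\text{for every }m. \label{multiW}
\end{equation}
Equation~(\ref{corr}) then holds with $I_n$ on the left. Necessity follows by driving one reservoir at a time, and sufficiency is proved in Appendix~\ref{appB}. In the stationary case, the optimal discount is $\max_mr_*^{(m)}$.

For $M$ Heisenberg chains with strengths $\Omega_m$ and channels $\Phi_m$, we obtain (see Appendix~\ref{appD})
\begin{align}
I_n\le F_n&\le\sum_{k<n}\big(\max_m\sin^2\Omega_m\big)^{n-k}B_k, \label{multiq}\\
\max_{\rm protocols}(-\widehat B_n)&=\sum_mC_E(\Phi_m)\qquad(n\ge2). \label{multiCE}
\end{align}
On the basis of two-reservoir examples, Ref.~\cite{Man} suggested that the complexity of the environment does not change the mechanism of violation. These results give that suggestion a precise form for every $M$. The discount is set by the reservoir with the longest memory, however the system correlates the reservoirs, and the largest violations simply add.

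Correlations between reservoirs do have one effect: they can move a credit from one reservoir to another. Take two fermionic modes at the same temperature and address them alternately, so that $f_1=f_3\perp f_2=f_4$. Let $S_0S_1$ start in $(1-\nu)|00\rangle\langle00|+\nu|11\rangle\langle11|$. Swap the addressed mode with $S_1$, $S_0$, $S_1$ and $S_0$ in turn. All states are diagonal, so fermionic signs play no role, and no heat flows. With $h=S(\tau)$, the system entropy takes the values $h,2h,2h,2h,h$, and so
\begin{equation}
(B_1,B_2,B_3,B_4)=(h,0,0,-h).
\end{equation}
The weights $(w,w',w,w')$ with $w'>w>0$ give $W\ge0$, yet the weighted sum is negative. The monotonicity of the weights in our criterion therefore cannot be dropped.

\section{Conclusion}\label{concl}

We have replaced the state-dependent condition for violating Landauer principle by inequalities that hold for all systems and couplings. For linear reservoirs, the admissible nondecreasing weights are exactly those that pass a positivity test on the memory kernel [see Eqs.~(\ref{W}) and (\ref{multiW})]. This fixes the optimal discount of any stationary linear reservoir [see Eq.~(\ref{rstar})]. For Heisenberg chains, we have found the optimal temperature-independent discount and the exact largest violation [see Eqs.~(\ref{qubit}), (\ref{CE}) and (\ref{multiCE})].

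Some questions remain. At a fixed nonzero temperature, we have only bracketed the optimal discount of the Heisenberg chain [see Eq.~(\ref{eta})]. We have not characterized nonmonotone weights. Our proofs also use the fact that the ancillas of each reservoir share one frequency, so they do not cover baths whose thermal occupation varies across the spectrum.

\appendix

\section{Derivation of Eq.~(\ref{contr})}\label{appA}

We treat several linear reservoirs at once, each with its own statistics, frequency and temperature. Every subspace of modes below is a direct sum of subspaces of the individual reservoirs.

For a subspace $X$, the Fock space factorizes into those of $X$ and $X^\perp$. For fermions we use the Jordan--Wigner order with $X$ first. Tracing out the second factor defines $\rho_{SX}$, and we set
\begin{equation}
F[X]=D(\rho_{SX}\|\rho_S\otimes\tau_X).
\end{equation}
All entropies are finite, since $S$ is finite dimensional and the energy is finite. Interchanging two adjacent blocks of modes $A$ and $A'$ amounts to interchanging the tensor factors and conjugating by $Z=(-1)^{N_AN_{A'}}$, where $N$ counts fermions only. We need three properties.

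(i) If $X\subset Y$, then $F[X]\le F[Y]$, by data processing.

(ii) Suppose that $A\perp Y$ and $\rho_{SYA}=\rho_{SY}\otimes\tau_A$. For $X\subset Y$ and $A'\subset A$, we then have $\rho_{SXA'}=\rho_{SX}\otimes\tau_{A'}$, and hence $F[X\oplus A']=F[X]$. Indeed, $\tau_{A'}$ is diagonal in the occupation numbers. On each of its eigenvectors, the sign that moves $A'$ past $Y\ominus X$ acts as a unitary on $Y\ominus X$, which is then traced out.

(iii) For mutually orthogonal $X$, $A$ and $A'$,
\begin{equation}
F[X\oplus A\oplus A']-F[X\oplus A']\ge F[X\oplus A]-F[X]. \label{ssa}
\end{equation}
This is strong subadditivity, whose fermionic version is known \cite{Araki}. To check it, let $\rho$ be the state of $SXAA'$ in this order. The state of $SXA'$ is $\tilde\rho=\Tr_A(Z\rho Z)$. Since $Z$ commutes with the number operators, the left side of Eq.~(\ref{ssa}) equals
\begin{equation}
D(Z\rho Z\|\tilde\rho\otimes\tau_A)=D\big(\rho\|Z(\tilde\rho\otimes\tau_A)Z\big).
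\end{equation}
Now trace out $A'$ in its number basis. Because $\tau_A$ commutes with $(-1)^{N_A}$, the second argument becomes $\rho_{SX}\otimes\tau_A$. Data processing gives the lower bound $D(\rho_{SXA}\|\rho_{SX}\otimes\tau_A)$, which is the right side of Eq.~(\ref{ssa}).

Let $K$ be the one-particle space of the register. We adjoin three thermal copies of it, so that the modes form $K\otimes\mathbb C^4$. The input register is $K\otimes g$ for a real unit vector $g$, and the state is $\rho_{S,K\otimes g}\otimes\tau$. The output of the beam splitters is $K\otimes x$ for a real unit vector $x$ with $\langle x,g\rangle^2=t$. For a subspace $E\subset\mathbb R^4$, we abbreviate $F[K\otimes E]$ by $F[E]$.

Orthogonal transformations fixing $g$ act only on the thermal factor and leave the state invariant. For a line spanned by a unit vector $x$, it follows that $F[x]=\varphi(\langle x,g\rangle^2)$ for some function $\varphi$, with $\varphi(0)=0$ and $\varphi(1)=F_{\rm in}$.

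A general $E$ is the orthogonal sum of the span of the projection $P_Eg$ and a subspace orthogonal to $g$. Property (ii), with $Y$ the span of $g$ and $P_Eg$, gives
\begin{equation}
F[E]=\varphi(\|P_Eg\|^2).
\end{equation}
By (i), $\varphi$ is nondecreasing. Next, choose an orthonormal basis in which
\begin{equation}
g=(\sqrt s,\sqrt\delta,\sqrt\delta,\sqrt{1-s-2\delta}).
\end{equation}
Applying (iii) to the first three axes yields
\begin{equation}
\varphi(s+2\delta)+\varphi(s)\ge2\varphi(s+\delta).
\end{equation}
With $\delta=1/q$, the sequence $\varphi(j/q)$ is convex in $j$, so $\varphi(j/q)\le(j/q)\varphi(1)$. Monotonicity extends this to $\varphi(t)\le t\varphi(1)$ for all $t\in[0,1]$, which is Eq.~(\ref{contr}). The use of subadditivity across a beam-splitter array goes back to Ref.~\cite{Giovannetti}; see also Ref.~\cite{Lupu} for the concavity of entropy under loss.

For one fermionic mode, the output is $b=\sqrt t\,a+\sqrt{1-t}\,a'$ with $a'$ thermal. For any operator $O$ of $S$,
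\begin{align}
\langle Ob\rangle&=\sqrt t\,\langle Oa\rangle,\nonumber\\
\langle Ob^\dagger b\rangle&=t\langle Oa^\dagger a\rangle+(1-t)\nu\langle O\rangle .
\end{align}
This is the qubit channel used in Sec.~\ref{heis}. No parity restriction on the state of $S$ and the mode was needed.

\section{Derivation of Eqs.~(\ref{main}), (\ref{corr}) and (\ref{multiW})}\label{appB}

Suppose that $W\ge0$. The matrix $W_{jk}/\sqrt{w_jw_k}$ is positive semidefinite with unit diagonal. It is therefore the Gram matrix of unit vectors $h_1,\dots,h_n$ in $K=\mathbb C^n$, and
\begin{equation}
\langle h_j,h_k\rangle=\sqrt{w_k/w_j}\;G_{jk}\qquad(j\le k).
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of a second copy of $\mathbb C^n$. Put $t_k=w_k/w_{k+1}\le1$ and define
\begin{equation}
g_1=e_1,\qquad g_{k+1}=\sqrt{t_k}\,g_k+\sqrt{1-t_k}\,e_{k+1}.
\end{equation}
These are unit vectors with $\langle g_j,g_k\rangle=\sqrt{w_j/w_k}$ for $j\le k$. The vectors $h_k\otimes g_k$ thus have Gram matrix $G$.

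There is consequently an isometry between the two spans that maps $f_k$ to $h_k\otimes g_k$. It preserves the Gibbs state, which depends only on the number operator, and modes orthogonal to the spans are never touched. Replacing $f_k$ by $h_k\otimes g_k$ therefore changes neither the balances $B_k$ nor the states $\rho_{SR_k}$, for any protocol.

Let $\Psi_k$ be the value of $F[K\otimes g_k]$ just before collision $k$, so that $\Psi_1=0$. The collision is a unitary on $S$ and the register $K\otimes g_k$, and it commutes with the number operator of the modes orthogonal to $h_k\otimes g_k$. By Eq.~(\ref{F}), it changes $\Psi_k$ into $\Psi_k+B_k$.

The first $k$ collisions involve only modes in $K\otimes\mathrm{span}(e_1,\dots,e_k)$. By property (ii), the modes $K\otimes e_{k+1}$ are still thermal and uncorrelated with $S$ and $K\otimes g_k$. Equation~(\ref{contr}) applies and gives
\begin{equation}
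w_{k+1}\Psi_{k+1}\le w_k(\Psi_k+B_k).
\end{equation}
Summing over $k<n$ and using $F_n\le\Psi_n$, which follows from (i), we obtain Eq.~(\ref{corr}). Adding $w_nB_n$ and using Eq.~(\ref{balance}), we arrive at
\begin{equation}
\sum_{k\le n}w_kB_k\ge w_nF_n'\ge0 .
\end{equation}

For $M$ reservoirs satisfying Eq.~(\ref{multiW}), choose vectors $h_k^{(m)}\in K_m=\mathbb C^n$ separately for each $m$, and put $K=\bigoplus_mK_m$. The vectors $g_k$ depend only on the weights, so they are common to all reservoirs. All modes involved in collision $k$ then lie in $K\otimes g_k$, and the argument above applies unchanged.

\section{Derivation of Eq.~(\ref{weak})}\label{appC}

Let $S$ be a maximally mixed qubit, and take
\begin{equation}
\hat U_k=\exp(\epsilon\,\hat\sigma_y\otimes L_k),\qquad L_k=\alpha_ka_k^\dagger-\alpha_k^*a_k .
\end{equation}
This collision conserves $\hat\sigma_y$ and the total parity. The system stays maximally mixed, so $\Delta\widetilde S_k=0$. The two eigenvalues of $\hat\sigma_y$ differ only by the sign of $\epsilon$, and it suffices to treat one of them.

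With $\hat N$ the number operator of the reservoir, put $T_k=[\hat N,L_k]=\alpha_ka_k^\dagger+\alpha_k^*a_k$. The thermal average of $T_k$ vanishes. Expanding the unitaries, we find that collision $k$ changes $\langle\hat N\rangle$ by
\begin{equation}
\epsilon^2\sum_{j<k}\langle[T_k,L_j]\rangle_\tau+\frac{\epsilon^2}{2}\langle[T_k,L_k]\rangle_\tau+O(\epsilon^3).
\end{equation}
In the Gibbs state, $\langle[a_j,a_k^\dagger]\rangle_\tau=cG_{jk}$ and $\langle a_ja_k\rangle_\tau=0$. Thus $\langle[T_k,L_j]\rangle_\tau=2c\,\mathrm{Re}(\alpha_j^*G_{jk}\alpha_k)$, and multiplication by $\beta\omega$ gives Eq.~(\ref{weak}).

For bosons the commutators are numbers, so there is no remainder and we may set $\epsilon=1$. In example (a), define $y_k=\sum_{j\le k}G_{kj}\alpha_j=\lambda^*y_{k-1}+\alpha_k$, with $y_0=0$. Equation~(\ref{weak}) becomes
\begin{equation}
B_k=\beta\omega\big(|y_k|^2-|\lambda|^2|y_{k-1}|^2\big),
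\end{equation}
so that $\Lambda_k=\beta\omega|y_k|^2$ for $r=|\lambda|^2$. The $y_k$ can be chosen freely. Every sequence of balances that satisfies Eq.~(\ref{disc}) is therefore realized by some protocol.

\section{Derivation of Eqs.~(\ref{multiq}) and (\ref{multiCE})}\label{appD}

Let $S_m$ denote the system together with the current ancillas of reservoirs $1,\dots,m-1$. Equation~(\ref{F}) gives the chain rule
\begin{equation}
F=\sum_{m=1}^MD\big(\rho_{S_mR^{(m)}}\|\rho_{S_m}\otimes\tau_m\big).
\end{equation}
Consider the effect of $\Phi_1\otimes\dots\otimes\Phi_M$ on the $m$th term. Channels with a larger index leave it unchanged. Channels with a smaller index act on $S_m$ and cannot increase it. The channel $\Phi_m$ multiplies it by at most $\sin^2\Omega_m$, by the result of Sec.~\ref{heis} with $S_m$ as the system. Hence $F_{n+1}\le(\max_m\sin^2\Omega_m)(F_n+B_n)$, and iteration gives Eq.~(\ref{multiq}).

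For Eq.~(\ref{multiCE}), we start from $-\widehat B_n\le I_n$. Enlarging $S$ so that it purifies the inputs of the channels cannot decrease $I_n$. Dilate each $\Phi_m$ to an isometry with output $Y_m$ and environment $E_m$, and write $Y$ and $E$ for the collections. Since the state of $SYE$ is pure,
\begin{align}
I_n&\le S(Y|E)+\sum_mS(Y_m)\nonumber\\
&\le\sum_m\big[S(Y_m|E_m)+S(Y_m)\big],
\end{align}
where the second line follows from strong subadditivity. Each bracket is the mutual information of $\Phi_m$ for its own input marginal, and is at most $C_E(\Phi_m)$. Running the optimal protocol of Sec.~\ref{heis} on each reservoir in parallel attains the sum.

\end{document}
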